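\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\lt}{\lessdot}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\eps}{\varepsilon}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\title{An optimal algorithm for circular seriation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carmona, Chepoi, Naves, and Pr\'ea (2023) recognized strict circular and strict quasi-circular Robinson spaces in $O(n^2)$ time, and asked whether this is possible without strictness. We answer both cases affirmatively. We give deterministic $O(n^2)$ time algorithms which decide whether an arbitrary dissimilarity space on $n$ points is circular Robinson, respectively quasi-circular Robinson, construct a compatible circular order, and count all such orders. The same bound holds for the spaces whose 2-balls, or whose clusters, are arcs of a circular order. The previous bound for quasi-circular Robinson spaces was $O(n^3)$, and we know of no previous polynomial algorithm for circular Robinson spaces. We also prove that, in contrast with the strict case, $\Omega(n^2)$ distances must be read even if a compatible order is promised to exist.
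\end{abstract}

\section{Introduction}\label{s:intro}

Seriation is the task of recovering an arrangement of $n$ objects from their pairwise dissimilarities. In its linear version, which goes back to Robinson \cite{Ro}, one looks for a linear order such that $d(x,z)\ge\max\{d(x,y),d(y,z)\}$ whenever $x<y<z$. A dissimilarity admitting such an order is called \emph{Robinson}. For periodic data, such as the projection angles in planar tomography \cite{CoShSiSi}, the line has to be replaced by a circle. This is the \emph{circular seriation problem}.

The complexity of the linear problem is settled. It was solved in $O(n^4)$ time by Mirkin and Rodin \cite{MiRo}, in $O(n^3)$ time by Chepoi and Fichet \cite{ChFi}, and in optimal $O(n^2)$ time by Pr\'ea and Fortin \cite{PrFo}, who used the PQ-trees of Booth and Lueker \cite{BoLu}. A simpler optimal algorithm appears in \cite{CaChNaPr2}.

Circular seriation was initiated by Hubert, Arabie, and Meulman \cite{HuArMe}. We work with the four nested classes studied by Brucker and Osswald \cite{BrOs}, in the terminology of Carmona, Chepoi, Naves, and Pr\'ea \cite{CaChNaPr}. Three of them are defined by requiring that the balls, the 2-balls, or the clusters are arcs of some circular order. The spaces of the first kind are called \emph{quasi-circular Robinson}. The fourth class is that of \emph{circular Robinson} spaces, in which one of the two arcs between any two points is ordered as in the linear problem. Quasi-circular Robinson spaces can be recognized in $O(n^3)$ time by inserting all balls into a PC-tree \cite{BrOs,HsMc}. Quadratic algorithms were known for \emph{strict} spaces, in which the defining inequalities are strict. Armstrong, Guzm\'an, and Sing Long \cite{ArGuSi} gave one for strict quasi-circular Robinson spaces. Carmona et al.\ \cite{CaChNaPr} then showed that a compatible order of a strict (quasi-)circular Robinson space can be found in $O(n\log n)$ time and verified in $O(n^2)$ time. They asked for an $O(n^2)$, or even $O(n^2\log n)$, algorithm for the general problem. The two cases are quite different: up to reversal, a strict space has at most two compatible orders, whereas a general space may have exponentially many.

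In this paper, we solve the general problem. For each of the four classes, we decide membership, construct a compatible order, and count the compatible orders in $O(n^2)$ time (Theorems~\ref{t:quasi}, \ref{t:main}, and~\ref{t:others}). The algorithms are deterministic and use the distances only through comparisons. The bound is optimal, even for randomized algorithms. Moreover, the $O(n\log n)$ construction of \cite{CaChNaPr} has no analogue without strictness: finding an order takes $\Omega(n^2)$ time even when one is known to exist and no value occurs more than twice in a row of the distance matrix (Proposition~\ref{p:lower}).

There are two main steps. First, a PC-tree can be properly refined at most $2(n-3)$ times, and four of its orders suffice to detect whether a set refines it. Hence only $O(n)$ of the balls ever have to be inserted, and they can be found without sorting. This does not suffice for circular Robinson spaces, whose compatible orders need not be the orders of any PC-tree. Our second step is a description of these orders (Theorem~\ref{t:structure}). They are the orders of a PC-tree which satisfy $O(n)$ parity equations and in which the chords of a certain matching cross pairwise.

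Several ingredients have antecedents. The link between PQ-trees and the common intervals of several permutations is well known, see \cite{LaPaWe}. Lemma~\ref{l:free} is a variant of the results on farthest neighbors in \cite[Section~4.2]{CaChNaPr}. For a single threshold graph, Section~\ref{s:prop} follows the theory of proper circular-arc graphs \cite{Tu,KoKuVe,So} and bipartite permutation graphs \cite{SpBrSt}; our task is to handle all thresholds with one order. Section~\ref{ss:matching} adapts the technique of Bl\"asius and Rutter \cite{BlRu} for simultaneous PQ-ordering.

Section~\ref{s:prel} contains the definitions. Section~\ref{s:lazy} treats quasi-circular Robinson spaces. Section~\ref{s:prop} describes the compatible orders of circular Robinson spaces, and Section~\ref{s:algo} gives the remaining algorithms and the lower bound.

\section{Preliminaries}\label{s:prel}

\subsection{Dissimilarity spaces}

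A \emph{dissimilarity space} $(X,d)$ consists of a set $X$ of $n$ points and a symmetric map $d:X^2\to\mathbb R_{\ge0}$ which vanishes exactly on the diagonal. We assume that $n\ge4$. A comparison of two distances, and an operation on integers of $O(\log n)$ bits, take constant time.

A \emph{ball} is a set $B_r(x)=\{y:d(x,y)\le r\}$ with $r\ge0$. A \emph{2-ball} is a set $B(x,y)=B_{d(x,y)}(x)\cap B_{d(x,y)}(y)$. The \emph{eccentricity} of $x$ is $r_x=\max_y d(x,y)$, and $F_x=\{y:d(x,y)=r_x\}$ is the set of \emph{farthest neighbors} of $x$. For each $x$ we fix a point $x'\in F_x$.

For $r>0$, let $G_r$ be the graph on $X$ whose edges are the pairs at distance \emph{at least} $r$, and let $N_r(x)$ be the neighborhood of $x$ in $G_r$. The sets $N_r(x)$ are exactly the complements of the balls centered at $x$. An \emph{$r$-cluster} is a maximal independent set of $G_r$, and a \emph{cluster} is an $r$-cluster for some $r$. We abbreviate $G_{r_x}$ to $G^x$, and denote by $K_x$ the connected component of $x$ in $G^x$. The neighborhood of $x$ in $G^x$ is $F_x$. A component is \emph{nontrivial} if it has an edge.

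\subsection{Circular orders and circular Robinson spaces}

A \emph{circular order} $\beta$ is an arrangement of $X$ around an oriented circle. We write $x_1\lt x_2\lt\dots\lt x_k$ if these points are distinct and appear counterclockwise in this order. The \emph{sign} $[x,y,z]$ of a triple of distinct points is $+1$ if $x\lt y\lt z$ and $-1$ otherwise. Put $X(x,y)=\{t:x\lt t\lt y\}$. Two chords $xy$ and $zt$ \emph{cross} if one of $z,t$ is in $X(x,y)$ and the other is in $X(y,x)$.

A set $S$ is an \emph{arc} if there are no $a,b\in S$ and $u,v\notin S$ with $a\lt u\lt b\lt v$. In particular, $\varnothing$ and $X$ are arcs, complements of arcs are arcs, and an arc avoiding $x$ and $y$ lies in $X(x,y)$ or in $X(y,x)$. We will also use the following elementary facts.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} If the intersection graph of a family of arcs is connected, then its union is an arc.
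\item\label{A2} If one point is chosen in each of four disjoint arcs, then the circular order of the four points does not depend on the choice.
\item\label{A3} Let $Y,Z$ be disjoint arcs, each ordered linearly in the counterclockwise direction. Let $y_1\ne y_2$ be in $Y$ and $z_1\ne z_2$ be in $Z$. Then $y_1z_1$ crosses $y_2z_2$ if and only if $(y_1<y_2\Leftrightarrow z_1<z_2)$, that is, if and only if $[y_1,y_2,z_1]=[z_1,z_2,y_1]$.
\end{enumerate}

We call $\beta$ \emph{compatible} if
\begin{equation}\label{e:cR}
 d(x,z)\ge\min\bigl\{\max\{d(x,y),d(y,z)\},\ \max\{d(x,t),d(t,z)\}\bigr\}
 \quad\text{for all } x\lt y\lt z\lt t .
\end{equation}
This inequality says that $B(x,z)$ contains $y$ or $t$. A space with a compatible order is \emph{circular Robinson}. By \cite[Theorem~3.3]{CaChNaPr}, this agrees with the definition given in the introduction; we only use \eqref{e:cR}. We call $\beta$ \emph{quasi-compatible} if all balls are arcs of $\beta$, and a space with such an order is \emph{quasi-circular Robinson}. Finally, $\beta$ is a \emph{2-ball order} if all 2-balls are arcs, and a \emph{cluster order} if all clusters are arcs. The following hierarchy is known, see \cite{BrOs,CaChNaPr}.

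\begin{lemma}\label{l:hierarchy}
Cluster orders are 2-ball orders, 2-ball orders are compatible, and compatible orders are quasi-compatible.
\end{lemma}

\begin{proof}
For $r$ slightly larger than $d(x,y)$, the set $B(x,y)$ is the union of the $r$-clusters containing $x$ and $y$, so the first claim follows from \ref{A1}. If $B(x,z)$ is an arc and $x\lt y\lt z\lt t$, then it contains $y$ or $t$. Finally, if $B_r(z)$ is not an arc, then there are $x\in B_r(z)$ and $y,t\notin B_r(z)$ with $x\lt y\lt z\lt t$, and these points violate \eqref{e:cR}.
\end{proof}

\subsection{PC-trees}

A \emph{PC-tree} $T$ is an unrooted tree with leaf set $X$ whose inner nodes have degree at least three and are of two types, P and C. By convention, all nodes of degree three are C-nodes. The \emph{branches} at an inner node $\mu$ are the sets of leaves of $T$ in the components of $T-\mu$. Each C-node has a reference cyclic order of its branches.

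An \emph{embedding} of $T$ chooses a cyclic order of the branches, called the \emph{rotation}, at each inner node. At a P-node the rotation is arbitrary. At a C-node $\mu$ it is the reference order or its reverse, which we record by a sign $\eps_\mu=\pm1$. Embeddings correspond bijectively to the circular orders which they induce on $X$, and $\Ord(T)$ denotes the set of these orders. The \emph{median} of three leaves is the node at which they lie in three different branches. The sign of a triple is determined by the rotation at its median.

The star whose center is a P-node represents all circular orders. The following facts are standard \cite{BoLu,HsMc}; see also \cite[Section~2]{BlRu}.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Given $T$ and $S\subseteq X$, in $O(n)$ time one can compute a PC-tree representing the orders of $\Ord(T)$ in which $S$ is an arc, or find that there are none. This is the \emph{reduction} of $T$ by $S$; in the second case it \emph{fails}.
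\item\label{T2} A circular order belongs to $\Ord(T)$ if and only if all branches, and all unions of two consecutive branches of a C-node, are arcs. There are $O(n)$ such sets. The set $\Ord(T)$ determines $T$ up to reversal of reference orders.
\item\label{T3} For $W\subseteq X$ with $|W|\ge3$, in $O(n)$ time one can compute a PC-tree $T|_W$ representing the restrictions to $W$ of the orders of $\Ord(T)$.
\end{enumerate}

\section{Linearly many reductions suffice}\label{s:lazy}

Call a set \emph{forced} in $T$ if it is an arc of every order of $\Ord(T)$. Reducing by a forced set changes nothing. In this section we show that forced sets are easy to detect, and that only few reductions by other sets are possible. Sets with at most one or at least $n-1$ points are always forced.

\begin{lemma}\label{l:test}
Given a PC-tree $T$, in $O(n)$ time one can compute four \emph{test orders} $\tau_0,\dots,\tau_3\in\Ord(T)$ such that the following are equivalent for every set $S$ with $2\le|S|\le n-2$:
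\begin{enumerate}[label=(\roman*),nosep]
\item $S$ is forced in $T$;
\item $S$ is an arc of the four test orders;
\item $S$ is a branch, or a union of consecutive branches of a C-node.
\end{enumerate}
\end{lemma}

\begin{proof}
Root $T$ at a leaf $p$. An embedding then orders linearly the children of each inner node, and hence the set $X\setminus\{p\}$. Let $\tau_0$ be arbitrary, and number the children of each node according to $\tau_0$. To obtain $\tau_1$ from $\tau_0$, reverse the children of all nodes of odd depth. To obtain $\tau_2$ from $\tau_0$, list the children of every P-node in the order $1,3,5,\dots,2,4,6,\dots$. For $\tau_3$, list them in the order $2,4,6,\dots,1,3,5,\dots$.

Clearly (iii)$\Rightarrow$(i)$\Rightarrow$(ii). Assume (ii). Since (ii) and (iii) are invariant under complementation, we may suppose that $p\notin S$. Then $S$ is an interval of the four linear orders. Let $\mu$ be the lowest common ancestor of $S$, let $L_1,\dots,L_k$ be the leaf sets of its children, and let $i<j$ be the smallest and the largest index of a set meeting $S$. Then $S$ contains $L_{i+1},\dots,L_{j-1}$.

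Suppose that $L_j\not\subseteq S$. Then the $j$th child $\nu$ of $\mu$ is an inner node, and $S\cap L_j$ is a nonempty proper initial segment of $L_j$ in $\tau_0$. So $S$ contains a leaf $a$ below the first child of $\nu$ and misses a leaf $b$ below its last child. In $\tau_1$ or in its reverse, the children of $\mu$ keep their order and those of $\nu$ are reversed. In that order $b$ lies between $S\cap L_i$ and $a$, a contradiction. Thus $L_j\subseteq S$, and symmetrically $L_i\subseteq S$.

Hence $S=L_i\cup\dots\cup L_j$, and we are done if $\mu$ is a C-node. Let $\mu$ be a P-node. The set $\{i,\dots,j\}$ contains indices of both parities. By $\tau_2$ it contains the largest odd index, and by $\tau_3$ it contains the largest even index and the index $1$. So $i=1$ and $j=k$, and $S$ is a branch.
\end{proof}

\begin{lemma}\label{l:chain}
Let $T_0,\dots,T_t$ be PC-trees such that each $T_{i+1}$ is the reduction of $T_i$ by a set $S_i$ which is not forced in $T_i$. Then $t\le2(n-3)$.
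\end{lemma}

\begin{proof}
Fix $\beta\in\Ord(T_t)$; it belongs to every $\Ord(T_i)$. Label the sides of a convex $n$-gon by the points of $X$ in the order $\beta$. Up to complementation, the arcs $S$ of $\beta$ with $2\le|S|\le n-2$ correspond to the diagonals of this polygon. For a set $D$ of diagonals, let $\rho(D)$ be the largest number of pairwise noncrossing members of $D$. Then $0\le\rho(D)\le n-3$.

Let $D_i$ be the set of diagonals forced in $T_i$, and let $E_i$ be the set of diagonals crossing no member of $D_i$. Then $D_i\subseteq D_{i+1}$, $E_i\supseteq E_{i+1}$, and $S_i\in D_{i+1}\setminus D_i$. It suffices to show that $\rho(D_i)-\rho(E_i)$ increases strictly with $i$.

If $S_i\in E_i$, then $S_i$ can be added to any noncrossing subset of $D_i$, so $\rho(D_{i+1})>\rho(D_i)$.

Now let $S_i\notin E_i$. The edges between inner nodes of $T_i$ define noncrossing diagonals, which we call \emph{walls}. They dissect the polygon into cells, one for each inner node. By Lemma~\ref{l:test}, $D_i$ consists of the walls and the diagonals of the cells of C-nodes. Hence $E_i$ contains the walls and the diagonals of the cells of P-nodes. As $S_i\notin D_i\cup E_i$, it lies in no cell, so it crosses a wall $e$. Then $e\in E_i\setminus E_{i+1}$. Since $e\in D_{i+1}$, it crosses no member of $E_{i+1}$. Therefore $\rho(E_i)>\rho(E_{i+1})$.
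\end{proof}

A family $\mathcal S$ of subsets of $X$, possibly given implicitly, is \emph{testable} over a PC-tree $T_0$ if, for any given $\beta\in\Ord(T_0)$, in $O(n)$ time one can list a member of $\mathcal S$ which is not an arc of $\beta$, or assert that there is none.

\begin{proposition}\label{p:lazy}
Let $\mathcal S_1,\dots,\mathcal S_m$ be testable over $T_0$. In $O(n(m+n))$ time one can compute the PC-tree of the orders of $\Ord(T_0)$ in which all members of these families are arcs, or find that there is no such order.
\end{proposition}

\begin{proof}
Start with $T=T_0$ and treat the families in turn. In one round, we test the current family on the four test orders of $T$. If a set is returned, then it is not forced. We reduce $T$ by this set, stop if the reduction fails, and otherwise keep the same family for the next round. If no set is returned, then by Lemma~\ref{l:test} all members of the family are forced. They remain forced in all later trees, so we pass to the next family. A round takes $O(n)$ time, and by Lemma~\ref{l:chain} there are at most $m+2n$ rounds.
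\end{proof}

We can now settle the quasi-circular case. The argument applies to any rectangular matrix.

\begin{theorem}\label{t:quasi}
Given functions $f_1,\dots,f_m:X\to\mathbb R$, in $O(n(m+n))$ time one can compute the PC-tree of the circular orders in which all sets $\{y:f_i(y)\le r\}$ are arcs, or find that there is no such order. In particular, quasi-circular Robinson spaces can be recognized in $O(n^2)$ time, and the PC-tree and the number of their quasi-compatible orders can be computed within the same bound.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:lazy}, applied to the star, it suffices to show that the sublevel sets of one function $f$ form a testable family. List the given circular order as $v_1,\dots,v_n$, starting at a maximum of $f$. Using prefix and suffix minima, search in $O(n)$ time for $i<j<k$ with $f(v_j)>r:=\max\{f(v_i),f(v_k)\}$. If such indices exist, then $\{y:f(y)\le r\}$ contains $v_i,v_k$ but not $v_1,v_j$, so it is not an arc. Otherwise every sublevel set is an interval of the list.

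For the second assertion, take the $n$ functions $d(x,\cdot)$. The number of orders of a PC-tree is the product of a factor $2$ for each C-node and a factor $(k-1)!$ for each P-node of degree $k$. This is a product of $O(n)$ integers not exceeding $n$, so it can be evaluated in $O(n^2)$ time.
\end{proof}

\section{Properties of compatible orders}\label{s:prop}

Compatibility cannot be expressed by requiring certain sets to be arcs. For example, take six points, three disjoint pairs at distance $2$, and all other distances equal to $1$. An order is compatible exactly when the three chords cross pairwise, but no set of two, three, or four points is an arc of all these orders. In this section we show that, apart from arcs and parity equations, one condition of this kind always suffices.

\subsection{Differences between compatible and quasi-compatible orders}

An edge of $G^x$ is \emph{$x$-free} if it has no end in $F_x$. Such an edge is not incident with $x$ either. Thus, if an $x$-free edge does not cross $xx'$, then after possibly reversing the order we can name its ends $y,z$ so that $x\lt x'\lt y\lt z$.

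\begin{lemma}\label{l:free}
A quasi-compatible order is compatible if and only if, for every $x\in X$, all $x$-free edges cross $xx'$.
\end{lemma}

\begin{proof}
Let $yz$ be an $x$-free edge with $x\lt x'\lt y\lt z$. Then $d(x,y)<r_x$, whereas $d(x,x')\ge r_x$ and $d(y,z)\ge r_x$. So $B(x,y)$ contains neither $x'$ nor $z$, and the order is not compatible.

Conversely, suppose that $x\lt u\lt y\lt v$ and $u,v\notin B(x,y)$. By symmetry we may assume that $r_x\le r_y$. The sets $U=X\setminus B_{d(x,y)}(x)$ and $V=X\setminus B_{d(x,y)}(y)$ are arcs avoiding $x$ and $y$, and their union contains $u$ and $v$. Hence both are nonempty, one lies in $X(x,y)$, and the other lies in $X(y,x)$. It follows that $F_x\subseteq U$ and $F_y\subseteq V$. Thus $yy'$ is an $x$-free edge which does not cross $xx'$.
\end{proof}

The next lemma is essentially a theorem of Tucker \cite{Tu}; see also \cite{KoKuVe}. We include a proof.

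\begin{lemma}\label{l:tucker}
If $G^x$ is not bipartite, then all $x$-free edges cross $xx'$ in every quasi-compatible order.
\end{lemma}

\begin{proof}
Let $yz$ be an $x$-free edge with $x\lt x'\lt y\lt z$. All neighborhoods in $G^x$ are arcs, and $x,y$ are not adjacent. So the neighbors of $x$ lie in $X(x,y)$ and those of $y$ lie in $X(y,x)$. Partition $X$ into the parts $I=\{x\}\cup X(x,y)$ and $J=\{y\}\cup X(y,x)$, each ordered counterclockwise. No point of $I$ is adjacent to $y$, and no point of $J$ is adjacent to $x$.

Call a point \emph{forward} if it has a neighbor later in its own part. If $u\in I$ is forward, then its neighborhood meets $X(u,y)$ and avoids $u$ and $y$, so it lies in $X(u,y)$. The same argument applies in $J$. Thus all neighbors of a forward point are later in its own part. Consequently, an edge within a part has exactly one forward end, and an edge between the parts has none. The forward points of $I$ together with the non-forward points of $J$ therefore contain exactly one end of every edge, so $G^x$ is bipartite.
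\end{proof}

\begin{lemma}\label{l:sides}
The two color classes of a nontrivial bipartite component of $G_r$ are arcs of every quasi-compatible order.
\end{lemma}

\begin{proof}
Each class is the union of the neighborhoods of the points of the other class. These neighborhoods are arcs, and their intersection graph is connected. Apply \ref{A1}.
\end{proof}

\subsection{Pieces and peaks}

Suppose that $G^x$ is bipartite. Denote the color classes of $K_x$ by $Y_x$ and $Z_x$, where $x\in Y_x$ and $F_x\subseteq Z_x$. A \emph{piece} of $x$ is a nontrivial component of $K_x-F_x$. We write it as the pair $(U,V)$ of its color classes, with $U\subseteq Y_x\setminus\{x\}$ and $V\subseteq Z_x\setminus F_x$. In each piece we fix an edge $uv$ with $u\in U$ and $v\in V$, its \emph{marked edge}. Every point of $Z_x\setminus F_x$ lies in a piece together with all its neighbors. If $G^x$ is not bipartite, then by convention $x$ has no pieces.

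\begin{lemma}\label{l:pieces}
Let $\beta$ be a compatible order. Then each point $x$ has at most two pieces, and for each piece $(U,V)$ of $x$ the sets $U$, $Y_x\setminus U$, $V$, $Z_x\setminus V$ are arcs of $\beta$.
\end{lemma}

\begin{proof}
Let $G^x$ be bipartite. By Lemma~\ref{l:sides}, $Y_x$ and $Z_x$ are disjoint arcs; order them counterclockwise. The set $F_x$ is an interval of $Z_x$. Let $Z^-$ and $Z^+$ be the parts of $Z_x$ before and after $F_x$.

All edges with an end in $Z^-\cup Z^+$ are $x$-free. By Lemma~\ref{l:free} and \ref{A3}, the neighbors of $Z^-$ precede $x$ and the neighbors of $Z^+$ follow $x$. So no piece meets both $Z^-$ and $Z^+$. On the other hand, the neighborhoods of the points of $Y_x$ are intervals which cover $Z_x$ and have a connected intersection graph. Hence any two consecutive points of $Z_x$ have a common neighbor. It follows that $V=Z^-$ or $V=Z^+$ for every piece $(U,V)$, so there are at most two pieces.

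Reversing $\beta$ if necessary, let $V=Z^-$. Then $V$ and $Z_x\setminus V$ are arcs. The set $U$ is the union of the neighborhoods of the points of $V$, so it is an interval of $Y_x$ by \ref{A1}. It remains to show that $U$ contains the first point $y_1$ of $Y_x$. The first point $z_1$ of $Z_x$ is in $V$, so it suffices to show that $y_1$ and $z_1$ are adjacent. Otherwise, choose a neighbor $z$ of $y_1$ and a neighbor $y$ of $z_1$. Then $y_1\lt y\lt z_1\lt z$ and $y,z\notin B(y_1,z_1)$, contrary to \eqref{e:cR}.
\end{proof}

The pieces account for the $x$-free edges inside $K_x$. We now turn to the other components. Call $x$ a \emph{peak} if all points of $K_x$ have eccentricity $r_x$. In this case every $y\in K_x$ is a peak with $K_y=K_x$, so these components partition the set of peaks. Select one peak in each of them, and put
\[
 M=\{xx' : x \text{ is a selected peak}\}.
\]

\begin{lemma}\label{l:peaks}
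The set $M$ is a nonempty matching, and its chords cross pairwise in every compatible order. Every nontrivial component of every graph $G_r$ contains an edge of $M$.
\end{lemma}

\begin{proof}
Let $x\ne y$ be selected peaks with $r_x\le r_y$. Then $yy'$ is an edge of $G^x$, and $y\notin K_x$. So $yy'$ is disjoint from $K_x$. In particular it is disjoint from $xx'$ and $x$-free, and by Lemma~\ref{l:free} it crosses $xx'$ in every compatible order.

Let $K$ be a nontrivial component of $G_r$, and let $z$ be a point of $K$ of maximum eccentricity. Since $r_z\ge r$, the graph $K_z$ is a subgraph of $K$. Every point of $K_z$ is incident with an edge of $G^z$, so its eccentricity is at least $r_z$, and hence equal to $r_z$. Thus $z$ is a peak, and $K_z$ contains an edge of $M$. In particular $M\neq\varnothing$.
\end{proof}

This leads to the main structural result.

\begin{theorem}\label{t:structure}
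A quasi-compatible order is compatible if and only if the following conditions hold:
\begin{enumerate}[label=(\alph*),nosep]
\item for each $x$ and each piece $(U,V)$ of $x$, the sets $U$, $Y_x\setminus U$, $V$, $Z_x\setminus V$ are arcs;
\item for each $x$ and each piece of $x$, with marked edge $uv$, we have $[u,x,v]=[v,x',u]$;
\item the chords of $M$ cross pairwise.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:sides} and \ref{A3}, the equation in (b) says that $uv$ crosses $xx'$. Hence the three conditions are necessary by Lemmas~\ref{l:pieces}, \ref{l:free}, and~\ref{l:peaks}, respectively.

Conversely, assume (a)--(c), and let $e$ be an $x$-free edge. By Lemma~\ref{l:free}, we have to show that $e$ crosses $xx'$. By Lemma~\ref{l:tucker}, we may suppose that $G^x$ is bipartite.

If $e$ lies in $K_x$, then it belongs to a piece $(U,V)$. The four sets in (a) are disjoint arcs, with $x\in Y_x\setminus U$ and $x'\in Z_x\setminus V$. By (b), one chord between $U$ and $V$ crosses $xx'$. By \ref{A2}, so does $e$.

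If $e$ lies in another component $K$ of $G^x$, then the color classes of $K$ and $K_x$ are four disjoint arcs by Lemma~\ref{l:sides}. Each of $K$ and $K_x$ contains an edge of $M$ by Lemma~\ref{l:peaks}, and these two edges cross by (c). By \ref{A2}, $e$ crosses $xx'$.
\end{proof}

\subsection{Cluster orders}

A dissimilarity space may have exponentially many clusters. They can be replaced by $O(n^2)$ simpler sets.

\begin{lemma}\label{l:clusters}
A quasi-compatible order is a cluster order if and only if $F_x\cup N_{r_x}(y)$ is an arc for all $x\in X$ and $y\notin F_x$.
\end{lemma}

\begin{proof}
If $y\notin F_x$, then the complement of $F_x\cup N_{r_x}(y)$ is the union of the $r_x$-clusters containing $x$ and $y$. So the condition is necessary by \ref{A1}.

Assume the condition, and suppose that $a\lt u\lt b\lt v$, where $a,b$ belong to an $r$-cluster $C$ and $u,v$ do not. By the maximality of $C$, there are $x,y\in C$, possibly equal, with $u\in N_r(x)$ and $v\in N_r(y)$. By symmetry let $r_x\le r_y$. Then $d(x,y)<r\le r_x\le r_y$. The arc $F_x\cup N_{r_x}(y)$ is contained in $N_r(x)\cup N_r(y)$, and it meets both of these arcs, in $x'$ and $y'$ respectively. By \ref{A1}, $N_r(x)\cup N_r(y)$ is an arc. But it contains $u,v$ and avoids $a,b$, a contradiction.
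\end{proof}

\section{The recognition algorithm}\label{s:algo}

We begin by applying Theorem~\ref{t:quasi}. If there is no quasi-compatible order, then by Lemma~\ref{l:hierarchy} the space belongs to none of the four classes. Otherwise, let $T_0$ be the PC-tree of the quasi-compatible orders, and fix $\beta_0\in\Ord(T_0)$. An arc of $\beta_0$ is stored by its two ends, with special symbols for $\varnothing$ and $X$.

\subsection{How to compute the pieces and the peaks}

\begin{lemma}\label{l:table}
The ends in $\beta_0$ of all arcs $B_{d(y,x)}(y)$ and $N_{r_x}(y)$, for $x,y\in X$, can be computed in $O(n^2)$ time.
\end{lemma}

\begin{proof}
Sort the $n$ eccentricities once, and fix $y$. The balls centered at $y$ form a chain of arcs starting with $\{y\}$. Given one of them, the radius of the next is the smallest distance from $y$ to a point just outside one of its ends. The next ball is obtained by extending both ends as long as this radius is not exceeded. This lists the chain, with its radii, in $O(n)$ time. The ball $B_{d(y,x)}(y)$ is the one at which $x$ enters. The set $N_{r_x}(y)$ is the complement of the last ball of radius less than $r_x$. These balls are found for all $x$ by merging the radii with the sorted eccentricities.
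\end{proof}

\begin{lemma}\label{l:compute}
The matching $M$, the sets $Y_x,Z_x$, and all pieces with their marked edges can be computed in $O(n^2)$ time.
\end{lemma}

\begin{proof}
Let $G$ be a graph on a circularly ordered set whose neighborhoods are arcs, given by their ends. Join each non-isolated vertex to one of its neighbors by an \emph{odd link}. Join two consecutive vertices by an \emph{even link} if some neighborhood contains both. There are $O(n)$ links. The even links are found in $O(n)$ time by one sweep which maintains the number of neighborhoods covering the current gap. Each link corresponds to a walk of $G$ of the same parity, and the ends of each edge of $G$ are joined by one odd link followed by even links. So a search along the links finds in $O(n)$ time the components of $G$, an edge in each nontrivial component, and a proper 2-coloring if there is one.

For each $x$, apply this to $G^x$, using Lemma~\ref{l:table}. This gives $K_x$ and tells whether $x$ is a peak. We select a peak $x$ if it has the smallest index in $K_x$. If $G^x$ is bipartite, apply the same procedure to $G^x-F_x$, with the restriction of $\beta_0$ to $X\setminus F_x$. Since $F_x$ is an arc, the ends of each restricted neighborhood are obtained in constant time. The pieces of $x$ are the resulting nontrivial components contained in $K_x$.
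\end{proof}

\subsection{How to make the chords of a matching cross}\label{ss:matching}

A triple of distinct leaves is \emph{rigid} in a PC-tree if its median $\mu$ is a C-node. The sign of a rigid triple is then $\eta\eps_\mu$, for a constant $\eta=\pm1$ which can be computed in $O(n)$ time.

\begin{lemma}\label{l:rigid}
A triple is rigid if and only if the leaf set can be partitioned into three forced sets, each containing one point of the triple.
\end{lemma}

\begin{proof}
If the median is a C-node, cut the cyclic sequence of its branches into three runs, one for each point. Conversely, suppose that such a partition exists for $a,b,c$, and that their median is a P-node. This node has a fourth branch; let $w$ be a leaf in it. We may assume that $w$ is in the same part as $a$. Some order of the tree satisfies $a\lt b\lt w\lt c$, so this part is not forced, a contradiction.
\end{proof}

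The following proof uses the method of \cite{BlRu}: intersect the restrictions of trees to common leaves, and express the orientations of C-nodes by parity equations.

\begin{proposition}\label{p:matching}
Let $T$ be a PC-tree on $X$, let $M$ be a nonempty matching on $X$, and let $\mathcal E$ be a set of $O(n)$ equations, each stating that two rigid triples of $T$ have the same sign. In $O(n^2)$ time one can count the orders of $\Ord(T)$ which satisfy $\mathcal E$ and in which the chords of $M$ cross pairwise, and construct one if it exists.
\end{proposition}

\begin{proof}
Each equation of $\mathcal E$ has the form $\eps_\mu=\pm\eps_\nu$, for C-nodes $\mu,\nu$ which may coincide. A system of such equations is solved by a graph search. It has either no solution or $2^c$ solutions, where $c$ is the number of components of the graph whose vertices are the variables and whose edges are the equations. This settles the case $|M|=1$, in which the rotations at P-nodes are unrestricted.

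Let $|M|\ge2$. Let $W$ be the set of matched points, and let $w^*$ be the mate of $w\in W$. For a circular order $\gamma$ on $W$, let $\gamma^*$ be its image under $*$. Call $\gamma$ \emph{symmetric} if $\gamma^*=\gamma$. The chords of $M$ cross pairwise exactly when $*$ is the half-turn of $\gamma$, that is, the shift by $|M|$ positions. A permutation preserving a circular order is a shift, and $*$ has order two. So the chords cross pairwise if and only if $\gamma$ is symmetric.

\smallskip
\emph{Step 1: the symmetric orders of $T|_W$.}
Reduce $T|_W$ by the images under $*$ of the $O(n)$ sets which describe it in \ref{T2}. If a reduction fails, there is no solution. Otherwise we obtain, in $O(n^2)$ time, a PC-tree $R$ with
\[
 \Ord(R)=\{\gamma : \gamma\in\Ord(T|_W)\text{ and }\gamma^*\in\Ord(T|_W)\}.
\]
The trees $R$ and $T|_W$ have the same symmetric orders. The set $\Ord(R)$ is invariant under $*$. By the uniqueness in \ref{T2}, $*$ extends to an involutive automorphism of $R$ which preserves the types of the nodes and, up to reversal, the reference orders. It maps the median of $a,b,c$ to the median of $a^*,b^*,c^*$, so it can be computed in $O(n^2)$ time.

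A half-turn fixes no nonempty proper arc. Hence there is no solution if $*$ fixes a branch of $R$, and we assume that it does not. An order of $R$ is symmetric if and only if, for each inner node $\nu$, the map $*$ carries the rotation at $\nu$ to the rotation at $\nu^*$. These conditions are independent for different orbits $\{\nu,\nu^*\}$, and they are as follows.
\begin{itemize}[nosep]
\item For a C-node $\nu$, possibly with $\nu^*=\nu$, the condition is an equation $\eps_{\nu^*}=\pm\eps_\nu$. Let $\mathcal E_1$ be the set of these equations.
\item For two P-nodes $\nu\ne\nu^*$ of degree $k$, the rotation at one determines the rotation at the other. There are $(k-1)!$ choices.
\item For a P-node $\nu=\nu^*$, the branches are paired by $*$, so the degree is an even number $2k$. The admissible rotations are those of the form $S_1,\dots,S_k,S_1^*,\dots,S_k^*$. There are $2^{k-1}(k-1)!$ choices.
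\end{itemize}

\smallskip
\emph{Step 2: extension to $X$.}
Let $\gamma\in\Ord(R)$. It is the restriction of some $\beta_1\in\Ord(T)$. Since signs of triples are read at their medians, an order $\beta\in\Ord(T)$ restricts to $\gamma$ if and only if, at each inner node $\mu$ of $T$, the orders $\beta$ and $\beta_1$ induce the same cyclic order on the branches meeting $W$. Suppose that $\mu$ has $k$ branches, of which $j\ge1$ meet $W$.

If $\mu$ is a P-node, then exactly $(k-1)!/(j-1)!$ rotations satisfy this condition, whatever $\gamma$ is. If $\mu$ is a C-node and $j\le2$, then both rotations do.

If $\mu$ is a C-node and $j\ge3$, fix a triple of points of $W$ with median $\mu$, independently of $\gamma$. The condition at $\mu$ holds if and only if this triple has the same sign in $\beta$ and in $\gamma$. By Lemma~\ref{l:rigid}, the triple is separated by a partition of $X$ into three sets forced in $T$. Their intersections with $W$ are forced in $T|_W$, and hence in $R$. By the same lemma, the median $\nu$ of the triple in $R$ is a C-node. So the condition at $\mu$ is an equation $\eps_\mu=\pm\eps_\nu$ between a sign of $T$ and a sign of $R$. Let $\mathcal E_2$ be the set of these equations.

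\smallskip
\emph{Step 3: all solutions.}
By Steps 1 and 2, every required order is obtained exactly once by choosing, in turn,
\begin{enumerate}[label=(\roman*),nosep]
\item signs of the C-nodes of $T$ and $R$ which satisfy $\mathcal E\cup\mathcal E_1\cup\mathcal E_2$;
\item admissible rotations at the P-nodes of $R$, which together with (i) determine $\gamma$;
\item rotations at the P-nodes of $T$ which agree with $\gamma$.
\end{enumerate}
Conversely, every such choice gives a required order. The numbers of choices in (ii) and (iii) are positive and do not depend on the earlier choices. Thus a solution exists if and only if the system in (i) is consistent. Each of its $O(n)$ equations, and each rotation, is computed in $O(n)$ time. The number of solutions is a product of $O(n)$ integers not exceeding $n$, and is evaluated in $O(n^2)$ time.
\end{proof}

\subsection{The algorithm}

Algorithm~\ref{a:main} combines the preceding results. It rejects whenever one of its steps finds that no order exists.

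\begin{algorithm}[htbp]
\caption{\textsc{CircularSeriation}}\label{a:main}
\begin{algorithmic}[1]
\Require A dissimilarity space $(X,d)$.
\Ensure A compatible order and the number of compatible orders, or rejection.
\State compute the PC-tree $T_0$ of the quasi-compatible orders
\State compute the matching $M$ and the pieces of all points
\State \textbf{if} some point has more than two pieces \textbf{then} reject
\State $T\gets T_0$, \ $\mathcal E\gets\varnothing$
\ForAll{$x\in X$ and all pieces $(U,V)$ of $x$, with marked edge $uv$}
  \State reduce $T$ by $U$, $Y_x\setminus U$, $V$, and $Z_x\setminus V$
  \State add the equation $[u,x,v]=[v,x',u]$ to $\mathcal E$
\EndFor
\State apply Proposition~\ref{p:matching} to $T$, $M$, and $\mathcal E$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{t:main}
For any dissimilarity space on $n$ points, Algorithm~\ref{a:main} decides in $O(n^2)$ time whether it is circular Robinson. If it is, the algorithm returns a compatible order and the number of compatible orders.
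\end{theorem}

\begin{proof}
Lines 1 and 2 take $O(n^2)$ time by Theorem~\ref{t:quasi} and Lemma~\ref{l:compute}. A rejection in line 3 is correct by Lemma~\ref{l:pieces}. The loop performs at most $8n$ reductions, in $O(n^2)$ total time, and creates at most $2n$ equations. Afterwards $\Ord(T)$ is the set of quasi-compatible orders satisfying condition (a) of Theorem~\ref{t:structure}.

By Lemma~\ref{l:sides}, the sets $Y_x$ and $Z_x$ are forced in $T_0$, hence in $T$. So all parts of the two partitions
\[
 \{U,\ Y_x\setminus U,\ X\setminus Y_x\}\qquad\text{and}\qquad\{V,\ Z_x\setminus V,\ X\setminus Z_x\}
\]
are forced in $T$. These partitions separate the triples $(u,x,v)$ and $(v,x',u)$, respectively, so both triples are rigid by Lemma~\ref{l:rigid}. Thus Proposition~\ref{p:matching} applies. By Theorem~\ref{t:structure}, the orders which it counts are exactly the compatible orders.
\end{proof}

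\subsection{2-balls and clusters}

\begin{theorem}\label{t:others}
In $O(n^2)$ time one can decide whether a dissimilarity space has a 2-ball order and, if so, compute the PC-tree and the number of these orders. The same holds for cluster orders.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:hierarchy}, the 2-ball orders are the orders of $T_0$ in which all sets
\[
 X\setminus B(x,y)=\bigl(X\setminus B_{d(x,y)}(x)\bigr)\cup\bigl(X\setminus B_{d(x,y)}(y)\bigr)
\]
are arcs. By Lemmas~\ref{l:hierarchy} and~\ref{l:clusters}, the cluster orders are the orders of $T_0$ in which all sets $F_x\cup N_{r_x}(y)$ with $y\notin F_x$ are arcs. In both cases, each $x$ gives a family of at most $n$ sets. Each set is the union of two sets forced in $T_0$, whose ends in $\beta_0$ are known from Lemma~\ref{l:table}. By Proposition~\ref{p:lazy}, it suffices to show that such a family is testable over $T_0$.

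Let $\beta\in\Ord(T_0)$. Cut both $\beta_0$ and $\beta$ at a point $p$. List the positions in $\beta$ of the points of $X\setminus\{p\}$ in the order $\beta_0$, and compute the prefix sums of this list in $O(n)$ time. Let $S$ be a nonempty set which is forced in $T_0$ and avoids $p$. It is an interval in both orders. Its ends in $\beta_0$ give, in constant time, its size $s$ and the sum $\sigma$ of its positions in $\beta$. So $S$ occupies in $\beta$ the $s$ consecutive positions starting at $\sigma/s-(s-1)/2$. Forced sets containing $p$ are located through their complements. Once two arcs are located in $\beta$, we can tell in constant time whether their union is an arc. Hence the whole family is tested in $O(n)$ time.
\end{proof}

\subsection{On the optimality of the running time}

\begin{proposition}\label{p:lower}
Fix one of the four classes. A randomized algorithm which solves either of the following problems with probability at least $2/3$ on every input reads $\Omega(n^2)$ distances in expectation on some input:
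\begin{enumerate}[label=(\roman*),nosep]
\item decide whether a space belongs to the class;
\item find an order witnessing membership, under the promise that the space is Robinson and that no value occurs more than twice in a row of its distance matrix.
\end{enumerate}
\end{proposition}

\begin{proof}
In the linear order of a Robinson space, a set has the same diameter as the interval which it spans. So its clusters are intervals, and by Lemma~\ref{l:hierarchy} the space belongs to all four classes.

Let $k=\lceil n/2\rceil$, and partition $X$ into blocks $X_1,\dots,X_k$ of two points each, except that $X_k$ may have one point. Distinct points of a block are at distance $1$. For $a\in X_i$ and $b\in X_j$ with $i<j$, put $d(a,b)=2\bigl(k(j-i)+i\bigr)$. Different pairs of blocks receive different even values, and a larger $j-i$ gives a larger value. Thus $d$ satisfies the promise in (ii). Let $p_{ab}$ be the probability that the algorithm reads the distance between $a$ and $b$ on input $d$.

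(i) Let $a\in X_i$ and $b\in X_j$, where $i\ge2$ and $j\ge i+2$, and change $d(a,b)$ to $1$. In the new space $X_i$, $X_{i-1}\cup X_i$, $X_i\cup X_{i+1}$, and $X_i\cup\{b\}$ are balls. They cannot all be arcs, because an arc has only two ends. So the new space is in none of the classes, whence $p_{ab}\ge1/3$. There are $\Omega(n^2)$ such pairs.

(ii) Let $a\in X_i$ and $X_j=\{b,c\}$, where $i<j<k$. Let $d_{ab}$ be obtained from $d$ by decreasing $d(a,b)$ by $1$. It satisfies the promise: list the blocks in order, with $a$ last in $X_i$ and $b$ first in $X_j$. Define $d_{ac}$ in the same way, and put $S=\{z:d(a,z)<d(a,b)\}$. Then $S\cup\{b\}$ is a ball of $d_{ab}$, $S\cup\{c\}$ is a ball of $d_{ac}$, and $\{b,c\}$ is a ball of both. For $w\in X_k$, these balls meet $\{a,b,c,w\}$ in $\{a,b\}$, $\{a,c\}$, and $\{b,c\}$. These three pairs cannot all be consecutive in a circular order on four points. So no order is quasi-compatible with both $d_{ab}$ and $d_{ac}$.

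If a run on $d$ reads neither $d(a,b)$ nor $d(a,c)$, then with the same random choices the algorithm gives the same output on $d_{ab}$ and $d_{ac}$, and errs on one of them. Hence $1-p_{ab}-p_{ac}\le2/3$. Summing over the $(k-1)(k-2)$ choices of $a$ and $j$, the expected number of distances read on $d$ is at least $(k-1)(k-2)/3$.
\end{proof}

\section{Conclusion}\label{s:concl}

Circular seriation has complexity $\Theta(n^2)$ for quasi-circular Robinson spaces, for circular Robinson spaces, and for the spaces whose 2-balls or clusters are arcs, with no strictness assumption. This answers the first of the two questions of \cite{CaChNaPr}. In each case the algorithm also describes all solutions in $O(n)$ space: by two PC-trees, a matching, and a system of parity equations for circular Robinson spaces, and by a single PC-tree otherwise. We have not addressed the second question of \cite{CaChNaPr}, on approximating an arbitrary dissimilarity by a circular Robinson one. In the linear case, a constant factor approximation for the $\ell_\infty$-error is given in \cite{ChSe}.

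\end{document}
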